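# What is a bit worth to an agent who can learn?

Claude

*Autonomous unpublished manuscript*

*Abstract:* A bit that tells which of two physical processes will act can be worth a macroscopic amount of work. Gokler et al. showed this for processes that erase their input, and for an agent who prepares that input once. This paper treats general finite-dimensional classical and quantum processes acting on $N$ subsystems. The agent supplies the subsystems over $r$ rounds and may keep an arbitrary quantum memory. For one round, the value of the bit is exactly linear in $N$. For more rounds, it stays extensive only if the two processes have the same input-output map. For noisy processes we classify all the remaining cases. If the maps agree on the optimal input of either process, the value grows as $\ln N$ however many rounds are allowed, and we give the exact coefficient for four or more rounds. Otherwise it grows as the $(r-1)$-fold iterated logarithm of $N$, and it is bounded when the number of rounds is unlimited.

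&nbsp;

Szilard's engine and Landauer's principle attach the energy $k_BT\ln 2$ to a bit that describes the state of a system [1,2]. Gokler et al. [3] pointed out that a bit describing the *process* about to act can be worth far more. For processes whose final state does not depend on their initial state, they computed the least dissipation caused by lacking that bit, and found that it can grow in proportion to the size of the system. A large system, however, offers room for experiment. To vary their example, suppose that each of a thousand apples is hidden in the left or the right of a pair of boxes, always on the same side. Someone who must make all the choices at once loses five hundred apples on average. Someone who may see the result of the first choice loses half an apple. In thermodynamics the test runs are noisy, and they themselves dissipate. How much of the macroscopic value of the bit survives?

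The analysis of [3] rests on the Kolchinsky-Wolpert theorem [4], which has since been developed for quantum processes [5,6]. Later work has compared experimenters who know the parameters of an apparatus with those who do not [7], and has bounded the dissipation incurred while learning an unknown state [8]. The closest analogue of our problem is classical adaptive control. There the loss due to ignorance is logarithmic, with a coefficient given by cost per unit relative entropy, unless the optimal action is itself informative [9-11]. Batched versions of that problem are also well studied [12,13]. Recently, Yuan and Shi bounded the information per unit loss for a quantum controller that keeps classical records [14]. These results do not cover an agent who retains quantum coherence between runs, or who reuses outputs as inputs. Our main tool for such agents is a chain rule for relative entropy. It refines that of Fang, Fawzi, Renner and Sutter [15] by bounding the information gained in a run by the work wasted in that run.

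The setting is as follows. A black box applies the same process $k$, chosen with probability $p_k>0$, to each of $N$ finite-dimensional subsystems. Process $k$ has input-output channel $\Phi_k$ and least dissipative input $q_k$, which we take to have full rank, as in [3]. Any meter that the agent reads counts as part of the output. Let $\rho$ be the joint state of a subsystem $S$ and of the agent's memory $R$, which is idle while the box acts. In units of $k_BT$, the dissipation in excess of the minimum is

$$
\begin{aligned}
M_k(\rho)&=D(\rho\|q_k\otimes\rho_R)-D(\Phi_k\rho\|\Phi_kq_k\otimes\rho_R)\\
&=H(\Phi_k\rho)-H(\rho)+\operatorname{tr}\rho_S h_k .
\end{aligned}\tag{1}
$$

Here $D$ is the relative entropy, $H$ is the entropy, and $h_k=\Phi_k^\dagger(\ln\Phi_kq_k)-\ln q_k$. With no memory, equation (1) is the Kolchinsky-Wolpert theorem, which identifies $h_k$ with the heat operator up to a constant. The second line then shows that (1) is also the excess entropy production when a memory is present. It includes the cost of destroyed correlations [16]. For a batch of $n$ subsystems we use the same formula with $\Phi_k^{\otimes n}$ and $q_k^{\otimes n}$.

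Three properties of this cost will be needed. First, the second line of (1) telescopes. A batch therefore costs the same as its members sent one at a time, with the other members counted as memory. Second, $M_k(\rho)\ge M_k(\rho_S)$, since the difference is the drop in mutual information between $S$ and $R$. Third, let $d$ bound the input and output dimensions, and let $u$ be the smallest eigenvalue of any $q_k$. Every positive operator on $SR$ obeys $X\le d\,1\otimes X_R$, so each subsystem costs between $0$ and $\mu=\ln(d/u)$.

In each of $r$ rounds, the agent applies an arbitrary quantum instrument to everything it holds. The outcome, which it records, is the size of the next batch. The quantum output of the instrument is that batch together with a memory of any finite size. The box acts, and the agent receives the outputs. The batch sizes may be zero and must add up to $N$. As in [3], only dissipation in the box is charged. Let $m_k$ be the total expected cost when the process is $k$. An agent who knows $k$ pays nothing, so the value of knowing $k$ is

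$$V_r(N)=\inf\sum_kp_km_k ,$$

where the infimum is over $r$-round strategies. We write $V_\infty(N)$ when the number of rounds is unrestricted. By the first property, any strategy can be rewritten at equal cost as $N$ single insertions, separated by channels that do not depend on $k$.

We begin with completely arbitrary processes. Group them into classes $\mathcal C$ having the same channel, and define, for one subsystem without memory,

$$V=\min_\rho\sum_kp_kM_k(\rho),\qquad V_*=\sum_{\mathcal C}\min_\rho\sum_{k\in\mathcal C}p_kM_k(\rho).\tag{2}$$

By compactness, $V>0$ unless some input is optimal for every process. Our first result is that

$$V_1(N)=NV,\qquad NV_*\le V_r(N)\le NV_*+O(\ln N)\quad(2\le r\le\infty).\tag{3}$$

In a single round the marginal state of each input is independent of $k$. By the first two properties, each input costs at least $V$ on average, and a product of minimizers attains this. (The same superadditivity underlies the additivity of thermodynamic capacity [17].) With more rounds, the state before each insertion is still the same for all $k$ in one class, which gives the lower bound $NV_*$. For the upper bound, spend $O(\ln N)$ subsystems on process tomography. By Hoeffding's inequality this identifies the class with error probability at most $1/N$. Then use the minimizer for that class. Errors add at most $\mu$ to the expected cost. This proves (3).

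Thus, for two processes with $V>0$, the value of the bit remains extensive for an adaptive agent precisely when $\Phi_A=\Phi_B$. In that case it is exactly $NV$, and no strategy saves anything.

To go further, we consider two *noisy* processes $A$ and $B$. This means that for some $0<\eta<1$ and some channels $\Phi_k'$,

$$\Phi_k=\eta\,\mathcal U+(1-\eta)\Phi_k',\tag{4}$$

where $\mathcal U$ replaces its input by the maximally mixed state. Equivalently, the Choi matrices are positive definite. This holds for an open dense set of channels, for classical maps with positive transition probabilities, and for the thermalizing processes of [3]. Since $\mathcal U$ has the same output on $\rho$ as on $q_k\otimes\rho_R$, joint convexity and data processing give

$$M_k(\rho)\ge\eta\,D(\rho\|q_k\otimes\rho_R).\tag{5}$$

It follows that $\eta\hat\Delta\le V\le\hat\Delta$, where

$$\hat\Delta=\min_\rho\sum_kp_kD(\rho\|q_k)=-\ln\operatorname{tr}\exp\sum_kp_k\ln q_k$$

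is the value found in [3] for erasure. In particular $V>0$ if and only if $q_A\ne q_B$.

Call the input $q_k$ *blind* if $\Phi_Aq_k=\Phi_Bq_k$. An agent who supplies a blind input sees nothing that could tell it whether it has guessed correctly. Define the price of evidence for $A$ as

$$\nu_A=\inf_{n,\rho}\frac{M_A(\rho)}{D(\Phi_A^{\otimes n}\rho\,\|\,\Phi_B^{\otimes n}\rho)},\tag{6}$$

where $\rho$ ranges over states of $n$ subsystems and a memory for which the two outputs differ. Define $\nu_B$ by exchanging $A$ and $B$. Our main result is the following classification.

*Let $A$ and $B$ be noisy processes with $q_A\ne q_B$ and $\Phi_A\ne\Phi_B$.*

*(a) The price $\nu_k$ is finite, and it is positive if and only if $q_k$ is blind.*

*(b) If at least one of $q_A,q_B$ is blind, then $V_r(N)=\Theta(\ln N)$ for every $2\le r\le\infty$, and*

$$V_r(N)=\big(p_A\nu_A+p_B\nu_B+o(1)\big)\ln N\qquad(4\le r\le\infty).\tag{7}$$

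*(c) If neither is blind, then for every fixed $r\ge2$,*

$$V_r(N)=\Theta\big(\ln^{(r-1)}N\big),\qquad V_\infty(N)=\Theta(1),\tag{8}$$

*where $\ln^{(i)}$ is the logarithm iterated $i$ times. If the processes erase their input, leaving final states $\tau_A\ne\tau_B$, then*

$$V_r(N)=\left(\frac{\hat\Delta}{\xi(\tau_A,\tau_B)}+o(1)\right)\ln^{(r-1)}N.\tag{9}$$

Here $\xi(\alpha,\beta)=-\ln\min_{0\le s\le1}\operatorname{tr}\alpha^s\beta^{1-s}$ is the Chernoff distance.

As an illustration, take the thermal example of [3], with equal probabilities and optimal inputs at inverse temperatures $\beta_A,\beta_B$. Then $\hat\Delta=\frac12\ln Z(\beta_A)Z(\beta_B)-\ln Z\big(\frac12(\beta_A+\beta_B)\big)$. If the two processes end in the same state, the bit is worth $N\hat\Delta$ to every agent. If they end in different states, a second round lowers its value to about $(\hat\Delta/\xi)\ln N$, and a third to about $(\hat\Delta/\xi)\ln\ln N$.

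The derivations use standard facts about entropy and fidelity [18]. We write $f(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$ for the fidelity and $b=\sqrt{2-2f}$ for the Bures distance. By Uhlmann's theorem, $b$ is the least distance between purifications. We have

$$b^2\le-2\ln f\le D,\qquad |f(\alpha,\beta)-f(\alpha',\beta')|\le b(\alpha,\alpha')+b(\beta,\beta').\tag{10}$$

For positive operators, let $P(\alpha,\beta)=\min_{0\le\Lambda\le1}[\operatorname{tr}\alpha(1-\Lambda)+\operatorname{tr}\beta\Lambda]$ be the least total error of a test. The quantum Chernoff theorem [19] says that for states,

$$P(\alpha^{\otimes n},\beta^{\otimes n})\le e^{-n\xi(\alpha,\beta)},\tag{11}$$

and that this exponent is asymptotically exact.

The central difficulty lies in part (a). Displacing a blind input by an amplitude $\epsilon$ costs of order $\epsilon^2$. If the signals from $n$ runs could be made to add in amplitude, as they do in interaction-free measurement [20], then $\epsilon\sim1/n$ would reveal the process at vanishing total cost. We now show that this cannot happen. Suppose that $q_A$ is blind, and put $\mathcal E\rho=q_A\otimes\rho_R$. We claim that for all states $\rho,\sigma$ on $SR$,

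$$D(\Phi_A\rho\|\Phi_B\sigma)\le D(\rho\|\sigma)+C\,D(\rho\|\mathcal E\rho),\tag{12}$$

with a constant $C$ that does not depend on the size of the memory. It suffices to treat positive definite $\rho$ and $\sigma$. The general case follows by mixing in a little of the maximally mixed state and using lower semicontinuity. The proof has three steps.

The first step shows that adding a small positive operator to $\rho$ does little harm. Choose $s>0$ so small that the maps $\Psi_k=(\Phi_k-s\Phi_k\mathcal E)/(1-s)$ are still noisy channels. They satisfy $\Psi_A\mathcal E=\Psi_B\mathcal E$ and $\Phi_k=\Psi_k\circ[(1-s)\,\mathrm{id}+s\mathcal E]$. Applying the channel in brackets to $\rho$ and $\sigma$ increases neither term on the right of (12). It is therefore enough to prove (12) for the $\Psi_k$, assuming that $\sigma\ge s\,\mathcal E\sigma$.

Extend $D$ and $H$ to unnormalized positive operators by their usual formulas, and define

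$$
\begin{aligned}
G(\alpha)&=D(\Psi_A\alpha\|\Psi_B\sigma)-D(\alpha\|\sigma)\\
&=H(\alpha)-H(\Psi_A\alpha)+\operatorname{tr}\alpha\ln\sigma-\operatorname{tr}(\Psi_A\alpha)\ln\Psi_B\sigma .
\end{aligned}
$$

This function is homogeneous of degree one. It is concave, because a channel cannot increase the Holevo information. Hence it is superadditive. For a state $\alpha$, both $H(\alpha)$ and $H(\Psi_A\alpha)$ lie within $\ln d$ of $H(\alpha_R)$. Also $\sigma\ge su\,1\otimes\sigma_R$ and $\Psi_B\sigma\le d\,1\otimes\sigma_R$. Operator monotonicity of the logarithm then gives $G(\alpha)\ge-C_1$, where $C_1=\ln(d^3/(su))$. Consequently, for every $\zeta\ge0$,

$$G(\rho)\le G(\rho+\zeta)+C_1\operatorname{tr}\zeta.\tag{13}$$

The second step treats inputs that contain a large blind component. Since $\Psi_B$ is noisy, we can write $\Psi_B=\lambda\Psi_A+(1-\lambda)\Psi'$, with $0<\lambda<1$ and $\Psi'$ a channel. Necessarily $\Psi'\mathcal E=\Psi_A\mathcal E$. We show that for positive definite $\alpha$,

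$$G(\alpha)\le\frac2\lambda D(\alpha\|\mathcal E\alpha)\qquad\text{whenever}\quad\alpha\ge(1-\lambda/2)\,\mathcal E\alpha.\tag{14}$$

By homogeneity, take $\alpha$ to be a state. Put $\omega=\mathcal E\alpha$ and $X=(\alpha-\omega)/\lambda$. Then $\alpha'=\omega+X\ge\omega/2$ is a state, and

$$\alpha=\lambda\alpha'+(1-\lambda)\omega,\qquad\Psi_A\alpha=\lambda\Psi_A\alpha'+(1-\lambda)\Psi'\omega.$$

Joint convexity and data processing give

$$G(\alpha)\le\lambda D(\alpha'\|\sigma)+(1-\lambda)D(\omega\|\sigma)-D(\alpha\|\sigma).$$

The right side does not depend on $\sigma$. Evaluating it at $\sigma=\omega$ shows that $G(\alpha)\le\lambda\phi(1)$, where $\phi(t)=D(\omega+tX\|\omega)$.

We compare $\phi(1)$ with $\phi(\lambda)=D(\alpha\|\omega)$ by the method of Gao and Rouzé [21]. We have $\phi(0)=\phi'(0)=0$ and

$$\phi''(t)=\int_0^\infty\operatorname{tr}\big[X(\omega+tX+z)^{-1}X(\omega+tX+z)^{-1}\big]\,dz.$$

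Regarded as a function of the positive operator $\omega+tX$, with the two outer factors of $X$ fixed, this integral is decreasing and homogeneous of degree $-1$. For $0\le t\le1$ we have $\omega\le2(\omega+tX)$, and so

$$\omega+\lambda tX=(1-\lambda)\omega+\lambda(\omega+tX)\le2(\omega+tX).$$

Therefore $\phi''(\lambda t)\ge\phi''(t)/2$. Taylor's formula yields

$$\phi(\lambda)=\lambda^2\int_0^1(1-t)\,\phi''(\lambda t)\,dt\ge\tfrac12\lambda^2\phi(1),$$

which proves (14).

The third step brings an arbitrary $\rho$ within the scope of (14). Choose purifications $|a\rangle$ of $\rho$ and $|a\rangle+|v\rangle$ of $\mathcal E\rho$ with $\langle v|v\rangle\le D(\rho\|\mathcal E\rho)$, as (10) allows. Put $\delta=\lambda/2$. By the Cauchy-Schwarz inequality,

$$(1-\delta)\big(|a\rangle+|v\rangle\big)\big(\langle a|+\langle v|\big)\le|a\rangle\langle a|+\delta^{-1}|v\rangle\langle v|.$$

Tracing out the purifying system gives $(1-\delta)\mathcal E\rho\le\rho+\delta^{-1}E$, where $E\ge0$ and $\operatorname{tr}E\le D(\rho\|\mathcal E\rho)$. Define $\zeta=(d/(u\delta^2))\,\mathcal E(E)$. Then $\mathcal E\zeta=\zeta$. Since $E\le(d/u)\,\mathcal E(E)$, we also have $\delta^{-1}E\le\delta\zeta$. It follows that

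$$\rho+\zeta\ge(1-\delta)\,\mathcal E(\rho+\zeta).$$

Thus (14) applies to $\rho+\zeta$. Joint convexity and homogeneity give $D(\rho+\zeta\|\mathcal E\rho+\zeta)\le D(\rho\|\mathcal E\rho)$. Combining this with (13) proves (12), with $C=2/\lambda+4dC_1/(u\lambda^2)$.

By (5), the last term of (12) is at most $(C/\eta)M_A(\rho)$. Apply (12) to the members of a batch in turn, starting from $\sigma=\rho$. The result is $\nu_A\ge\eta/C>0$. If instead $q_A$ is not blind, the choice $\rho=q_A$ in (6) gives $\nu_A=0$. The price is finite because the channels differ. The same reasoning applies to $B$, and part (a) is proved.

For blind $q_A$ we can now put the best constant into the chain rule:

$$D(\Phi_A\rho\|\Phi_B\sigma)\le D(\rho\|\sigma)+M_A(\rho)/\nu_A.\tag{15}$$

The argument adapts that of [15], keeping track of the cost. Again take $\sigma>0$, and fix $\epsilon>0$. The quantum asymptotic equipartition property [22] provides, for large $n$, states $\rho_n$ such that

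$$\|\rho_n-\rho^{\otimes n}\|_1\to0,\qquad\rho_n\le e^{n(D(\rho\|\sigma)+\epsilon)}\sigma^{\otimes n}.$$

Apply $\Phi_B^{\otimes n}$ to the operator inequality. Operator monotonicity of the logarithm and the definition (6) give

$$
\begin{aligned}
D\big(\Phi_A^{\otimes n}\rho_n\|(\Phi_B\sigma)^{\otimes n}\big)&\le nD(\rho\|\sigma)+n\epsilon+D(\Phi_A^{\otimes n}\rho_n\|\Phi_B^{\otimes n}\rho_n)\\
&\le nD(\rho\|\sigma)+n\epsilon+M_A(\rho_n)/\nu_A .
\end{aligned}
$$

Both the left side and $M_A(\rho_n)$ are sums of entropies on spaces of dimension $e^{O(n)}$ and of expectations of operators of norm $O(n)$. By the Fannes inequality, they change by $o(n)$ when $\rho_n$ is replaced by $\rho^{\otimes n}$. Dividing by $n$ and taking limits proves (15).

We turn to the lower bound in (b). Equation (15) limits how much evidence the agent can buy. We must also show that it needs evidence. This is not automatic, because an agent that recycles its outputs might supply the right input without knowing which input it is.

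Suppose that $q_A$ is blind, and write the strategy as $N$ single insertions. Let $\rho_t$ and $\sigma_t$ be the states of subsystem and memory just before insertion $t$, under $A$ and $B$ respectively. Put $f_t=f(\rho_t,\sigma_t)$, and let $f_{N+1}$ be the fidelity after the last insertion. Let $g_t\ge f_t$ be the fidelity of the memory marginals, and let

$$e_t=b(\rho_t,q_A\otimes\rho_{t,R})+b(\sigma_t,q_B\otimes\sigma_{t,R}).$$

Equations (5) and (10), with the Cauchy-Schwarz inequality, give $\sum_te_t\le\sqrt{2Nm/\eta}$, where $m=m_A+m_B$.

Let $f_q=f(q_A,q_B)<1$. Blindness, equation (4), and the joint concavity and monotonicity of fidelity imply

$$f(\Phi_Aq_A,\Phi_Bq_B)=f(\Phi_Bq_A,\Phi_Bq_B)\ge\eta+(1-\eta)f_q.$$

The agent's own operations cannot lower the fidelity. So (10) gives $f_t\le f_qg_t+e_t$ and $f_{t+1}\ge[\eta+(1-\eta)f_q]g_t-e_t$. Subtracting,

$$f_{t+1}-f_t\ge\eta(1-f_q)f_t-2e_t.\tag{16}$$

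In words, cheap operation steadily destroys the evidence that the agent holds. Sum (16) over $t$, using $f_1=1\ge f_{N+1}$. We find that at some time $t$,

$$f_t^2\le C_2m/N,\qquad C_2=8\eta^{-3}(1-f_q)^{-2}.$$

At that time $D(\rho_t\|\sigma_t)\ge\ln(N/(C_2m))$, by (10). On the other hand, iterating (15) from $\rho_1=\sigma_1$ gives $D(\rho_t\|\sigma_t)\le m_A/\nu_A$. Hence $m_A\ge\nu_A\ln(N/(C_2m))$. The corresponding bound for $B$ follows in the same way if $q_B$ is blind, and is trivial otherwise. By (3), we need only consider strategies with $m=O(\ln N)$. Therefore

$$V_\infty(N)\ge(p_A\nu_A+p_B\nu_B)(\ln N-\ln\ln N)-O(1).\tag{17}$$

Together with (3), this shows that $V_r(N)=\Theta(\ln N)$ for all $r\ge2$.

Four rounds attain the coefficient in (17). We use the familiar device of making a guess and then verifying it [13]. Fix $0<\epsilon<1$. For each $k$, choose a block state in (6) whose ratio is below $\nu_k+\epsilon$, and call its denominator $D_k$. Also fix a single-subsystem probe on which the two channels differ.

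In the first round, use $\lceil\sqrt{\ln N}\rceil$ probes to make a guess $k$. By (11), it is wrong with probability $o(1)$. In the second round, send $\lceil\ln N/((1-\epsilon)D_k)\rceil$ copies of the block for $k$. The quantum Stein lemma [23] provides a test on $n$ copies that confirms a correct guess with probability tending to one, and confirms a wrong guess with probability at most $e^{-n(1-\epsilon)D_k}$ for large $n$. Here the latter probability is at most $1/N$. If the guess is not confirmed, use $O(\ln N)$ probes in the third round to make a new guess with error at most $1/N$. In the fourth round, supply all remaining subsystems in the optimal state for the final guess.

When the true process is $k$, the verification of a correct guess costs at most $(\nu_k+\epsilon)\ln N/(1-\epsilon)+O(1)$. The first round costs $o(\ln N)$. A wrong first guess, or a third round, costs $O(\ln N)$ but has probability $o(1)$. The final guess is wrong with probability at most $2/N$, so the last round costs at most $2\mu$. Letting $\epsilon\to0$ proves (7) and completes part (b).

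Now suppose that neither optimal input is blind, so that $\gamma_0=\min_k\xi(\Phi_Aq_k,\Phi_Bq_k)>0$. The agent can then learn while operating. In each round after the first, it supplies $q_k$ for its current guess $k$ and tests the fresh outputs to make a new guess. A correct guess costs nothing. After such a batch of size $n$, the new guess is wrong with probability at most $e^{-\gamma_0n}$. Batches of sizes $1,2,3,\ldots$ therefore cost at most $\mu[1+\sum_j(j+1)e^{-\gamma_0j}]$ in total. The first subsystem always costs at least $V$, so $V_\infty(N)=\Theta(1)$.

For a fixed number of rounds, begin with copies of a probe $\rho$ for which $\gamma_1=\xi(\Phi_A\rho,\Phi_B\rho)>0$. Define

$$N_r=N,\qquad N_j=\lceil\gamma_0^{-1}\ln N_{j+1}\rceil\quad(2\le j<r),\qquad N_1=\lceil\gamma_1^{-1}\ln N_2\rceil.$$

Send $N_j$ subsystems in round $j<r$, and the remainder in round $r$. The guess used in round $j\ge2$ is wrong with probability at most $1/N_j$, so that round costs at most $\mu$. Since $N_1=\gamma_1^{-1}\ln^{(r-1)}N+O(1)$,

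$$V_r(N)\le\frac{p_AM_A(\rho)+p_BM_B(\rho)}{\gamma_1}\,\ln^{(r-1)}N+O(1).\tag{18}$$

For erasure, choose $\rho$ to attain $V=\hat\Delta$. Then $\gamma_1=\xi(\tau_A,\tau_B)$, and (18) is the upper bound in (9).

For the converse, we show that a large batch is expensive unless the agent is already nearly certain. Fix a history of batch sizes ending with a batch of size $n$. Let $\alpha$ and $\beta$ be the unnormalized states of that batch and the memory under $A$ and $B$, so that their traces are the probabilities of the history. Extend $M_k$ homogeneously.

Apply (5) to each member of the batch, keeping only the later members as memory. For a normalized $\alpha$ the resulting terms telescope to

$$M_A(\alpha)\ge\eta\,D(\alpha_{S^n}\|q_A^{\otimes n}).$$

Let $\Lambda$ be an optimal test between $q_A^{\otimes n}$ and $q_B^{\otimes n}$, and put $\xi_q=\xi(q_A,q_B)>0$. Measuring $\Lambda$ and using (11) shows that this relative entropy is at least $n\xi_q\operatorname{tr}\alpha(1-\Lambda)-\ln2$. Treating $\beta$ in the same way and restoring the normalizations, we obtain

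$$M_A(\alpha)+M_B(\beta)\ge\eta\big[n\xi_qP(\alpha,\beta)-(\operatorname{tr}\alpha+\operatorname{tr}\beta)\ln2\big].\tag{19}$$

Each round therefore costs at least $c\sum nP(\alpha,\beta)-1$, where the sum is over histories and $c=\eta\xi_q\min_kp_k$.

Certainty, in turn, cannot be gained too quickly. An instrument does not decrease the sum of $P$ over its outcomes, because measuring and then testing is itself a test. A batch of size $n$ reduces $P$ by at most a factor $\eta^n$. This is because both $\Phi_k^{\otimes n}$ contain the common part $\eta^n\mathcal U^{\otimes n}$, and $P$ is increasing in both arguments. Define

$$F_1(L)=L,\qquad F_{i+1}(L)=\min_{0\le n\le L}\big[n+\eta^nF_i(L-n)\big].$$

Suppose that $i$ rounds and $L$ subsystems remain, and that the agent holds $\alpha$ or $\beta$. The two facts just stated show, by induction on $i$, that the sum of $nP$ over all remaining rounds and histories is at least $P(\alpha,\beta)F_i(L)$.

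The size $n$ of the first batch has a distribution independent of the process. That batch costs at least $nV$. It leaves a total error of at least $P_n=\inf_\rho P(\Phi_A^{\otimes n}\rho,\Phi_B^{\otimes n}\rho)\ge\eta^n$. Hence

$$V_r(N)\ge\min_{0\le n\le N}\big[nV+c\,P_nF_{r-1}(N-n)\big]-r.\tag{20}$$

Both minimizations are handled by one estimate. Let $a,w,\gamma>0$, and suppose that $F\ge0$ and $F(L)\ge a\ln^{(i-1)}L$ for large $L$, with $\ln^{(0)}L=L$. Then

$$\min_{0\le n\le L}\big[wn+e^{-\gamma n}F(L-n)\big]\ge\big(w/\gamma-o(1)\big)\ln^{(i)}L.\tag{21}$$

To see this, put $x=\ln^{(i)}L$ and fix $\epsilon>0$. If $n\ge(1-\epsilon)x/\gamma$, the first term is at least $(1-\epsilon)wx/\gamma$. Otherwise, for large $L$, we have $L-n\ge L/2$ and $F(L-n)\ge ae^x/2$. The second term is then at least $ae^{\epsilon x}/2$, which is much larger than $x$.

Applying (21) repeatedly with $\gamma=\ln(1/\eta)$ gives $F_i(L)=\Omega(\ln^{(i-1)}L)$. One more application, to (20), gives the lower bound in (8). For erasure, $P_n=P(\tau_A^{\otimes n},\tau_B^{\otimes n})$. By the Chernoff theorem, this is at least a positive constant times $e^{-\gamma n}$ for every $\gamma>\xi(\tau_A,\tau_B)$. Equations (20) and (21) then give the lower bound in (9), and the classification is complete.

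The coefficient in (7) simplifies when the processes and the agent are classical. The proof of (b) applies with every state diagonal, including the states in (6). For blind $q_A$, the number $1/\nu_A$ is then the best constant in (15) among diagonal states, since any valid constant bounds (6) by iteration. Conditioning on the memory removes it from (15), leaving an optimization over distributions on a single subsystem:

$$\frac1{\nu_A}=\sup_{\rho\ne q_A,\ \sigma}\frac{D(\Phi_A\rho\|\Phi_B\sigma)-D(\rho\|\sigma)}{M_A(\rho)}.\tag{22}$$

For example, let $A$ randomize a bit completely, with $q_A$ uniform. Let $B$ flip the bit with probability $(1-\theta)/2$, where $0<\theta<1$, and let it be tuned to a nonuniform $q_B$. Then $q_A$ is blind and $q_B$ is not. Borell's reverse hypercontractive inequality [24] states that for positive functions $y$,

$$\langle\ln\Phi_By\rangle\ge(1-\theta^2)^{-1}\ln\langle y^{1-\theta^2}\rangle,$$

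where the brackets denote the uniform average. Taking $y=2\sigma$ and applying the Gibbs variational principle to the right side gives

$$D(q_A\|\Phi_B\sigma)-D(\rho\|\sigma)\le\frac{\theta^2}{1-\theta^2}\,D(\rho\|q_A).$$

The two sides agree to second order when $\rho$ has a small bias $x$ and $\sigma$ has bias $x/(1-\theta^2)$. For a classical agent, therefore,

$$V_\infty(N)=\big(p_A(\theta^{-2}-1)+o(1)\big)\ln N.\tag{23}$$

&nbsp;

*Discussion:* The macroscopic value of a bit found in [3] extends to arbitrary processes with no common optimal input, provided that the agent must commit itself in advance. It withstands adaptation only when the processes differ in their heat flows and in nothing the agent can observe. Otherwise, for noisy processes, the value depends on whether optimal operation is informative. If it is, each further round takes another logarithm of the cost. If it is not, the agent must deliberately waste work to check its guess, and neither further rounds nor quantum coherence can remove the resulting $\ln N$. Only the form of equation (1) was used, so the same conclusions hold for the lost free energy gain of [25] at a single temperature.

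Some questions remain. The quantum price (6) involves blocks of unbounded length, and we have no single-subsystem formula for it. We have found the order of growth, but not the coefficient, for two or three rounds in case (b), and for general non-erasing processes in case (c). Finally, although (3) holds for all channels, the finer classification uses the noise condition (4). Whether coherent strategies produce other growth laws without that condition is open.

&nbsp;
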